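\documentclass[english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools,a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{A short proof of factoriality for $q$-deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Skalski and Wang that, when $\sup|q_{ij}|<1$, each generator of a mixed $q$-Gaussian algebra generates a maximal abelian subalgebra, and that the algebra is a factor if it has at least two generators. The proof uses commutators with a single annihilation operator and needs neither Wick products nor conjugate variables. It also yields their factoriality results for $q$-Araki--Woods algebras.
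\end{abstract}

\maketitle

\section{Introduction}

This note concerns the centres of two families of von Neumann algebras on deformed Fock spaces. Both extend the $q$-Gaussian algebras of Bo\.zejko and Speicher \cite{BS91}. In the mixed $q$-Gaussian algebras \cite{BS94} the parameter $q$ becomes a symmetric matrix $(q_{ij})$, while in Hiai's $q$-Araki--Woods algebras \cite{Hi} the trace gives way to a quasi-free state.

Ricard \cite{Ri} settled the factoriality problem for $q$-Gaussian algebras by showing that each generator gives a maximal abelian subalgebra. Skalski and Wang \cite{SW} extended this to the mixed case. They also treated several classes of $q$-Araki--Woods algebras, one of which was handled independently by Bikram and Mukherjee \cite{BM}. Further proofs in the mixed case are due to Wang \cite{Wa}, who obtains a mixing property, and to H.~Yang \cite{Ya}, who allows $|q_{ij}|=1$. The arguments of \cite{Ri,SW,Wa,Ya} expand a left and a right Wick product by the Wick formula and then estimate the resulting strings of creation and annihilation operators. A second route to factoriality constructs conjugate variables, through a combinatorial formula and a convergence estimate \cite{MS,Ku}, and then applies general theorems on finite free Fisher information \cite{Da,Ne}. This route has led to factoriality of all $q$-Araki--Woods algebras with at least two generators \cite{KSW}.

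Here we prove both main theorems of \cite{SW} (Theorems \ref{thm:mixed} and \ref{thm:aw} below) without Wick products, conjugate variables or series estimates. Instead of pairing an element $x$ of the relative commutant with every word, we apply one right annihilation operator $r_j^*$ to $x\Omega$. For $j\ne i$ this operator commutes \emph{exactly} with the generator $s_i$, and its commutators with the other generators are compact when there are finitely many of them. A one-line identity then gives $r_j^*x\Omega=0$ whenever $x$ commutes with $s_i$. Factoriality is immediate from this, and maximal abelianness follows by induction on the length of a word.

Only the proof is new, and several of its ingredients are borrowed. The use of weakly null unitaries in the generator subalgebra is Ricard's. The commutation relation \eqref{eq:comm} is well known; see \cite{Sh,NZ} and \cite[Lemma 2]{SW}. Lemma \ref{lem:key} is an elementary instance of a principle familiar from \cite{Pe,GP}: a derivation with suitably compact values which vanishes on a diffuse subalgebra also vanishes on its relative commutant.

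Inner products are linear in the first variable, and $[a,b]=ab-ba$. Section 2 contains the Hilbert space lemma, Section 3 applies it to mixed $q$-Gaussian algebras, and Section 4 applies it to $q$-Araki--Woods algebras.

\section{A lemma on compact commutators}

Both theorems rest on the following inequality.

\begin{lem}\label{lem:key}
Let $R,x,y$ be bounded operators on a Hilbert space and let $\Omega$ be a vector with $R\Omega=0$. Let $(u_n)$ be unitaries commuting with $R$ and $x$, such that $u_n\Omega\to0$ weakly. If $[R,y]$ is compact on a closed subspace containing all the vectors $u_n\Omega$, then
\[
\|Rx\Omega\|\le\|R\|\,\sup_n\|(x-y)u_n\Omega\|.
\]
\end{lem}

\begin{proof}
Since $Ru_n\Omega=u_nR\Omega=0$, we have
\[
u_nRx\Omega=Rxu_n\Omega=R(x-y)u_n\Omega+[R,y]u_n\Omega .
\]
The left-hand side has norm $\|Rx\Omega\|$, and the last term tends to $0$ in norm by compactness.
\end{proof}

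\section{Factoriality in the mixed $q$-Gaussian case}

We first recall the construction of \cite{BS94}. Let $H_\R$ be a real Hilbert space with orthonormal basis $(e_i)_{i\in I}$, finite or infinite, and let $Q=(q_{ij})_{i,j\in I}$ be a real symmetric matrix with $q=\sup|q_{ij}|<1$. The Fock space $\F_Q$ is the closed span of the \emph{words} $w=e_{j_1}\otimes\cdots\otimes e_{j_n}$, the empty word being the vacuum vector $\Omega$. Two words are orthogonal unless one is a rearrangement of the other. The creation operators $l_jw=e_j\otimes w$ and $r_jw=w\otimes e_j$ are bounded. Their adjoints vanish on $\Omega$ and satisfy
\[
l_j^*w=\sum_{p=1}^n\delta_{jj_p}\,q_{jj_1}\cdots q_{jj_{p-1}}\,w^{(p)},\qquad
r_j^*w=\sum_{p=1}^n\delta_{jj_p}\,q_{jj_{p+1}}\cdots q_{jj_n}\,w^{(p)},
\]
where $w^{(p)}$ is $w$ with its $p$-th letter deleted. The mixed $q$-Gaussian algebra $M=\Gamma_Q(H_\R)$ is the von Neumann algebra generated by the operators $s_i=l_i+l_i^*$. We quote two basic facts about it.
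\begin{itemize}
\item[(F1)] The vector $\Omega$ is cyclic and separating for $M$, and $\varphi=\langle\,\cdot\,\Omega,\Omega\rangle$ is a trace on $M$ \cite[Section 4]{BS94}.
\item[(F2)] The law of $s_i$ under $\varphi$ is the $q_{ii}$-semicircular law, which is absolutely continuous \cite[Theorem 1.10]{BKS}.
\end{itemize}
For $J\subset I$ let $\F_J$ be the closed span of the words with all indices in $J$. It is invariant under $s_k$ for $k\in J$.

\begin{lem}\label{lem:comm}
Let $j\in I$.

\emph{(1)} The operator $r_j^*$ commutes with $s_k$ for all $k\ne j$, and $d_j=r_j+r_j^*$ commutes with $M$.

\emph{(2)} If $J\subset I$ is finite and $y$ is a polynomial in $(s_k)_{k\in J}$, then $[r_j^*,y]$ is compact on $\F_J$.
\end{lem}

\begin{proof}
For $w=e_{j_1}\otimes\cdots\otimes e_{j_n}$ put $T_jw=q_{jj_1}\cdots q_{jj_n}w$, with $T_j\Omega=\Omega$. On the span of the rearrangements of $w$, the map $T_j$ is a real scalar of modulus at most $q^n$. These spans are mutually orthogonal, so $T_j$ is a self-adjoint contraction, and it is compact on $\F_J$ when $J$ is finite. The formula for $r_j^*$ gives $[r_j^*,l_k]=\delta_{jk}T_j$, and $[r_j^*,l_k^*]=0$ because $r_j$ and $l_k$ commute. Thus
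\begin{equation}\label{eq:comm}
[r_j^*,s_k]=\delta_{jk}T_j,\qquad\text{and, taking adjoints,}\qquad[r_j,s_k]=-\delta_{jk}T_j .
\end{equation}
This gives (1), and (2) follows by the Leibniz rule.
\end{proof}

We can now prove the first main theorem, which is \cite[Theorem 3]{SW}.

\begin{thm}\label{thm:mixed}
Every $s_i$ generates a maximal abelian von Neumann subalgebra of $\Gamma_Q(H_\R)$. If $\dim H_\R\ge2$, then $\Gamma_Q(H_\R)$ is a factor.
\end{thm}

\begin{proof}
Fix $i$, and put $A=\{s_i\}''$, $B=A'\cap M$ and $u_n=\exp(\mathrm{i}ns_i)$. By (F2) and the Riemann--Lebesgue lemma, $u_n\Omega\to0$ weakly. Let $x\in B$ and $j\ne i$, and let $y$ be any polynomial in the generators. By Lemma \ref{lem:comm}, with $J$ consisting of $i$ and the indices occurring in $y$, we may apply Lemma \ref{lem:key} to $R=r_j^*$. Since $\varphi$ is a trace, we obtain
\[
\|r_j^*x\Omega\|\le\|r_j\|\,\sup_n\|(x-y)u_n\Omega\|=\|r_j\|\,\|(x-y)\Omega\|.
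\]
The vectors $y\Omega$ are dense, so
\begin{equation}\label{eq:kill}
r_j^*x\Omega=0,\qquad x\in B,\ j\ne i.
\end{equation}

\emph{Factoriality.} If $x$ is central and $\dim H_\R\ge2$, then \eqref{eq:kill} holds for every $j$, as we are free to choose $i\neq j$. So $x\Omega$ is orthogonal to all nonempty words. As $\Omega$ is separating, $x$ is a scalar.

\emph{Maximal abelianness.} Let $P$ be the orthogonal projection onto $\overline{B\Omega}$. For $x\in M$ we have $d_ix\Omega=xd_i\Omega=xs_i\Omega$. Hence the self-adjoint operator $d_i$ preserves $\overline{A\Omega}$ and $\overline{B\Omega}$, and in particular it commutes with $P$. Moreover, \eqref{eq:kill} says that $Pr_j=0$ for $j\ne i$. Therefore, for every word $w$,
\[
P(w\otimes e_j)=0\quad(j\ne i),\qquad P(w\otimes e_i)=d_iPw-Pr_i^*w .
\]
Now $P\Omega=\Omega$, and $r_i^*w$ is a combination of words shorter than $w$. By induction on the length, $P$ maps every word into $\overline{A\Omega}$. Thus every $x\in B$ satisfies $x\Omega\in\overline{A\Omega}$. This means that $x\Omega=E_A(x)\Omega$, where $E_A$ is the $\varphi$-preserving conditional expectation onto $A$, and so $x=E_A(x)\in A$.
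\end{proof}

\section{Factoriality in the $q$-Araki--Woods case}

Let $-1<q<1$ and let $(U_t)$ be a strongly continuous orthogonal group on a real Hilbert space $H_\R$. We use the following standard description; see \cite{Hi} or \cite[Section 2]{BM}. The complexification $H_\R+\mathrm{i}H_\R$ embeds densely in a Hilbert space $H$, whose inner product $\langle\cdot,\cdot\rangle_U$ has the original one as its real part on $H_\R$. If $e\in H_\R$ is fixed by $(U_t)$, then $\langle g,e\rangle_U$ is real for all $g\in H_\R$. The $q$-Fock space $\F_q(H)$ carries bounded left and right creation operators $l(f)$ and $r(f)$, $f\in H$. Their adjoints are given by the formulas of Section 3, with $q_{ij}=q$ and with inner products in place of Kronecker symbols.

The operators $s(e)=l(e)+l(e)^*$, $e\in H_\R$, generate the C*-algebra $C_q^*(H_\R,U_t)$ and the von Neumann algebra $M=\Gamma_q(H_\R,U_t)$. For $\|e\|=1$ the law of $s(e)$ in the vacuum state $\varphi$ is $q$-semicircular, so $\{s(e)\}''$ is diffuse. The vector $\Omega$ is cyclic and separating for $M$, and the modular group of $\varphi$ is given by $\sigma_t(s(e))=s(U_{-t}e)$. We write $M^\varphi$ for the centralizer.

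Let $T$ act as $q^n$ on tensors of length $n$. The computation leading to \eqref{eq:comm} now reads
\begin{equation}\label{eq:commaw}
[r(f)^*,s(e)]=\langle e,f\rangle_U\,T,\qquad e\in H_\R,\ f\in H.
\end{equation}
For a finite-dimensional subspace $D_\R\subset H_\R$, let $D\subset H$ be its complex span and put $M_D=\{s(e):e\in D_\R\}''$. The space $\F_q(D)$ is invariant under $M_D$, and $T$ is compact on it. If $D_\R$ is $(U_t)$-invariant, then restriction to $\F_q(D)$ identifies $M_D$ with $\Gamma_q(D_\R,U_t|_{D_\R})$. In that case $M_D$ is $(\sigma_t)$-invariant, so its centralizer lies in $M^\varphi$.

\begin{prop}\label{prop:aw}
Let $D_\R\subset H_\R$ be finite-dimensional, let $A\subset M_D$ be a diffuse abelian von Neumann subalgebra, and let $x\in A'\cap M$. If $x\in C_q^*(H_\R,U_t)$ or $A\subset M^\varphi$, then $r(f)^*x\Omega=0$ for all $f\in H\ominus D$.
\end{prop}

\begin{proof}
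Let $u_n=u^n$, where $u\in A$ is a Haar unitary for $\varphi$. The vectors $u_n\Omega$ are orthonormal, hence weakly null. By \eqref{eq:commaw}, $R=r(f)^*$ commutes with $M_D$. Any polynomial $y$ in the generators involves only vectors from some finite-dimensional $E_\R\supset D_\R$, and then $[R,y]$ is compact on $\F_q(E)$ by \eqref{eq:commaw} and the Leibniz rule. So Lemma \ref{lem:key} applies. The supremum occurring there is at most $\|x-y\|$, and it equals $\|(x-y)\Omega\|$ if $A\subset M^\varphi$. Under either hypothesis it can be made arbitrarily small.
\end{proof}

The second main theorem, \cite[Theorem 7]{SW}, now follows quickly. By a \emph{diffuse element} we mean one that generates a diffuse abelian von Neumann algebra.

\begin{thm}\label{thm:aw}
Let $\dim H_\R\ge2$.

\emph{(1)} If $(U_t)$ fixes a nonzero vector, then $\Gamma_q(H_\R,U_t)$ is a factor.

\emph{(2)} Let $D^1_\R,D^2_\R\subset H_\R$ be finite-dimensional $(U_t)$-invariant subspaces, orthogonal for the real inner product. If each of the algebras $\Gamma_q(D^k_\R,U_t|_{D^k_\R})$ has a diffuse element in its centralizer, then $\Gamma_q(H_\R,U_t)$ is a factor.

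\emph{(3)} The only elements of $C_q^*(H_\R,U_t)$ commuting with $\Gamma_q(H_\R,U_t)$ are the scalars.
\end{thm}

\begin{proof}
(1) Let $e\in H_\R$ be a fixed unit vector and put $A=\{s(e)\}''$. This algebra is diffuse and lies in $M^\varphi$, so it is the range of a $\varphi$-preserving conditional expectation. Proposition \ref{prop:aw} gives $r(f)^*x\Omega=0$ for $x\in A'\cap M$ and $f\in H\ominus\C e$. By \eqref{eq:commaw}, $d=r(e)+r(e)^*$ commutes with $M$, because $\langle g,e\rangle_U$ is real for $g\in H_\R$. The last paragraph of the proof of Theorem \ref{thm:mixed} therefore applies, with $d$ in place of $d_i$ and with words whose letters are equal or orthogonal to $e$. It gives $A'\cap M=A$.

Now let $x$ be central, so that $x\in A$. Choose a unit vector $g\in H_\R$ orthogonal to $e$. Then $\langle e,g\rangle_U=0$, so $r(g)^*$ commutes with $x$ and kills $x\Omega$. Hence
\[
Tx\Omega=[r(g)^*,s(g)]x\Omega=r(g)^*s(g)x\Omega=x\,r(g)^*s(g)\Omega=x\Omega
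\]
(a similar identity appears in \cite[Section 3.1]{Ya}). Since $|q|<1$, the fixed vectors of $T$ are the multiples of $\Omega$, and so $x$ is a scalar.

(2) and (3). Let $x$ be central in $M$, and in case (3) let it also lie in $C_q^*(H_\R,U_t)$. In case (3) take $D^k_\R=\R e_k$ for orthonormal vectors $e_1,e_2\in H_\R$. In both cases Proposition \ref{prop:aw} shows that $r(f)^*x\Omega=0$ for $f\in H\ominus D^k$, $k=1,2$. The spaces $D^1$ and $D^2$ are finite-dimensional and $D^1\cap D^2=\{0\}$, so their orthogonal complements together span $H$. Thus $r(f)^*x\Omega=0$ for every $f\in H$. It follows that $x\Omega\in\C\Omega$, and $x$ is a scalar.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} P.~Bikram and K.~Mukherjee, \emph{Generator masas in $q$-deformed Araki--Woods von Neumann algebras and factoriality}, J. Funct. Anal. \textbf{273} (2017), 1443--1478.

\bibitem{BKS} M.~Bo\.zejko, B.~K\"ummerer and R.~Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

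\bibitem{BS91} M.~Bo\.zejko and R.~Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.

\bibitem{BS94} M.~Bo\.zejko and R.~Speicher, \emph{Completely positive maps on Coxeter groups, deformed commutation relations, and operator spaces}, Math. Ann. \textbf{300} (1994), 97--120.

\bibitem{Da} Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

\bibitem{GP} A.~Galatan and S.~Popa, \emph{Smooth bimodules and cohomology of $\mathrm{II}_1$ factors}, arXiv:1406.6182.

\bibitem{Hi} F.~Hiai, \emph{$q$-deformed Araki--Woods algebras}, in: Operator algebras and mathematical physics (Constan\c{t}a, 2001), Theta, Bucharest, 2003, 169--202.

\bibitem{Ku} M.~Kumar, \emph{Conjugate variables approach to mixed $q$-Araki--Woods algebras: factoriality and non-injectivity}, arXiv:2304.11108.

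\bibitem{KSW} M.~Kumar, A.~Skalski and M.~Wasilewski, \emph{Full solution of the factoriality question for $q$-Araki--Woods von Neumann algebras via conjugate variables}, arXiv:2301.08619.

\bibitem{MS} A.~Miyagawa and R.~Speicher, \emph{A dual and conjugate system for $q$-Gaussians for all $q$}, arXiv:2203.00547.

\bibitem{Ne} B.~Nelson, \emph{On finite free Fisher information for eigenvectors of a modular operator}, arXiv:1604.03900.

\bibitem{NZ} B.~Nelson and Q.~Zeng, \emph{An application of free transport to mixed $q$-Gaussian algebras}, arXiv:1507.04824.

\bibitem{Pe} J.~Peterson, \emph{$L^2$-rigidity in von Neumann algebras}, Invent. Math. \textbf{175} (2009), 417--433.

\bibitem{Ri} \'E.~Ricard, \emph{Factoriality of $q$-Gaussian von Neumann algebras}, Comm. Math. Phys. \textbf{257} (2005), 659--665.

\bibitem{Sh} D.~Shlyakhtenko, \emph{Some estimates for non-microstates free entropy dimension with applications to $q$-semicircular families}, Int. Math. Res. Not. (2004), no.~51, 2757--2772.

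\bibitem{SW} A.~Skalski and S.~Wang, \emph{Remarks on factoriality and $q$-deformations}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3813--3823.

\bibitem{Wa} S.~Wang, \emph{Singularity of the generator subalgebra in mixed $q$-Gaussian algebras}, arXiv:1807.03081.

\bibitem{Ya} H.~Yang, \emph{Factoriality of mixed $q$-Gaussian algebras at the boundary}, arXiv:2611.05064.

\end{thebibliography}

\end{document}
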